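\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Plotkin-type Upper Bounds for Binary Deletion Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Binary codes that correct a fraction $\delta>\sqrt2-1$ of deletions are known to have rate zero. This paper bounds their size. For strings whose running digital sum is at most $\Sigma$ in absolute value, and for any $\sqrt2-1<\delta<\frac12$, the largest code is shown to have size between $c\log\Sigma$ and $(\log\Sigma)^C$ at every length $n\ge\Sigma(\log\Sigma)^C$. The upper bound needs only approximate balance on long windows. Hence any code for such a $\delta$ has only polylogarithmically many codewords outside one fixed set, which contains a fraction $\exp(-n/\mathrm{polylog}\,n)$ of all strings.

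The proof assigns to each string a record of $O(\log\log n)$ bits. Equal records do not align two strings, but they make the possible alignments nearly invariant under exchange of the strings. A counting argument turns this symmetry into a long common subsequence.

For codes with no constraint at all, only the weaker bound $\exp((\log n)^C)$ is obtained.
\end{abstract}

\section{Introduction}
In the adversarial \textit{deletion channel}, up to $\delta n$ of the $n$ transmitted symbols are removed and the receiver is not told which ones. A \textit{deletion correcting code} is a set of inputs that can always be told apart at the output. Kulkarni and Kiyavash~\cite{KK} gave non-asymptotic upper bounds on the sizes of such codes, both for arbitrary strings and for \textit{constrained sources}, where codewords must come from a prescribed set. They also pointed out that their bound on the rate stays positive at values of $\delta$ where the true rate vanishes. The present paper concerns binary codes in that regime.

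The case of substitution errors shows what one may hope for. There the rate vanishes at the error fraction $\frac14$, and the Plotkin bound~\cite{Plotkin} adds that beyond this point the number of codewords is bounded. For deletions, the point at which the rate vanishes was determined only recently. Bukh, Guruswami and H{\aa}stad~\cite{BGH} constructed codes of positive rate for every $\delta<\sqrt2-1$, and Hamai~\cite{Hamai} proved that codes have size $2^{o(n)}$ for $\delta\ge\sqrt2-1$. The size cannot be bounded, because for every $\delta<\frac12$ there are codes with $\Omega(\log n)$ codewords~\cite{BZ,BM}. Between $\log n$ and $2^{o(n)}$ there remains a very wide gap.

We close this gap, up to a constant in the exponent of the logarithm, for balanced sources. Suppose that in every window of length $L$ the numbers of the two symbols differ by at most $bL$. We show that if $\delta>\sqrt2-1+b^2$, then a code has at most $(\log L)^C$ codewords, provided $n\ge L(\log L)^C$ (Theorem~\ref{thm:main}). The bound does not depend on $n$. The constraint is mild, since $L$ may be as large as $n/\mathrm{polylog}\,n$, and all but a fraction $\exp(-n/\mathrm{polylog}\,n)$ of the strings then satisfy it.

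For the charge-constrained sources used in recording~\cite{MRS}, whose running digital sum is at most $\Sigma$, it follows that the largest code has size $(\log\Sigma)^{\Theta(1)}$ throughout $\sqrt2-1<\delta<\frac12$ (Corollary~\ref{cor:charge}). Both ends of this range are sharp. For $\delta\ge\frac12$ a code has at most two codewords. The binary codewords of~\cite{BGH} are concatenations of balanced blocks of a fixed length, so for $\delta<\sqrt2-1$ a constant $\Sigma$ already permits exponentially many codewords.

We have not been able to remove the balance assumption from the polylogarithmic bound. Without it we prove the bound $\exp((\log n)^C)$ for all $\delta>\sqrt2-1$ (Theorem~\ref{thm:quasi}).

The main bound is obtained as follows. Each region of a string has a characteristic scale of oscillation, with $O(\log L)$ possible values. Earlier arguments record this scale in every region, and then match two strings with equal records region by region. The number of regions can be polylogarithmic, which makes the record long. We record only a bounded number of quantiles of the scale. Two strings can still be matched efficiently from any pair of positions, but they are consumed at unequal speeds, and one may run out long before the other. Equal records imply that, at most pairs of positions, the matching can use the same two speeds when the strings are exchanged. We show that one string can run out much earlier only if this symmetry fails on a set of large area.

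\subsection{Related work}
The study of deletion correcting codes goes back to Levenshtein~\cite{Lev}. Guruswami, He and Li~\cite{GHL} were the first to show that the rate vanishes before $\delta=\frac12$. Their bound is $\exp((\log n)^C)$, for $\delta$ very close to $\frac12$. As reported in~\cite{Hamai}, a preprint of Mergen~\cite{Mergen} gives a bound of the same form for $\delta>0.4887$. We know of no published bound of the form $(\log n)^C$ in the range $\delta<\frac12$.

The closest work is Hamai's, and our local tools are taken from it. The bounded walks, Lemmas~\ref{lem:stall} and~\ref{lem:repeat}, the list of heights, and the count of marks in the Appendix are from~\cite{Hamai}. We reprove them because Lemma~\ref{lem:segment} needs the count for unequal speeds. Lemma~\ref{lem:reg} is the entropy form~\cite{GHL,Hamai} of the regularity lemma for words~\cite{APP}. Theorem~\ref{thm:quasi} is essentially Hamai's argument with the regularity depth chosen as in~\cite{GHL}, and is included for comparison. The new contribution is Section~\ref{sec:constrained}, apart from the lower bound there, which uses the strings of Bukh and Zhou~\cite{BZ}.

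\subsection{Organization}
Section~\ref{sec:pre} fixes notation and collects the local lemmas. Section~\ref{sec:free} treats arbitrary codes. Section~\ref{sec:constrained} proves the bound for balanced sources and applies it to charge constraints. Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries}\label{sec:pre}
Strings are over the alphabet $\{-1,+1\}$ and positions are numbered from $0$. For an interval $I$ of positions, $x_I$ is the corresponding substring. $\LCS(x,y)$ is the length of a longest common subsequence of $x$ and $y$. A set of strings of length $n$ corrects $\lfloor\delta n\rfloor$ deletions if and only if
\begin{equation}\label{eq:code}
\LCS(x,y)<(1-\delta)n
\end{equation}
for all distinct $x,y$ in it. Among any three strings, two have the same majority symbol, and hence have $\LCS\ge n/2$.

\begin{definition}
A string is \textit{$(L,b)$-balanced} if the sum of any $L$ consecutive symbols is at most $bL$ in absolute value.
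\end{definition}

Logarithms are to base $2$. Throughout,
\[
t=\sqrt2-1,\qquad \lambda=\frac{1-t}{2},
\]
so that $t^2+2t=1$ and $2\lambda=2-\sqrt2$. The parameter $\eta$ is small, $1/\eta$ is an even integer, and $K=4\eta^{-5}$. Constants implied by $O(\cdot)$ are absolute.

\subsection{Background on bounded walks}
Fix an integer $h\ge1$, called the \textit{height}, and write $[u]_h=\min(h,\max(0,u))$. The \textit{forward} and \textit{backward} walks of a string $x$ of length $N$ are given by $R_0=S_N=0$ and
\[
R_{i+1}=[R_i+x_i]_h,\qquad S_i=[S_{i+1}-x_i]_h .
\]
A step that does not change the state is a \textit{stall}. Let $A_i^h$ and $B_i^h$ be the indicators of $R_{i+1}=R_i$ and of $S_i=S_{i+1}$. Their averages over an interval are its forward and backward \textit{stall fractions}.

\begin{lemma}\label{lem:stall}
Let $I$ be an interval and let $h<h'$. The following hold, and also hold with $A$ and $B$ interchanged.
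\begin{enumerate}
\item[(a)] $A_i^{h'}\le A_i^h$ for every $i$.
\item[(b)] $\sum_I(A_i^h-A_i^{h'})\le(1-h/h')|I|+h$.
\item[(c)] $\sum_I A_i^h\le\sum_I B_i^h+h$.
\item[(d)] If $I$ is cut into intervals $U$ of length at most $h/2$, then $\sum_I A_i^h\le h+\sum_U|\sum_{i\in U}x_i|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The backward walk is the forward walk of the reversed and negated string, so it suffices to prove the statements as written. Let $R'$ be the forward walk of height $h'$. Every step preserves $0\le R_i'-R_i\le h'-h$. Hence, when $R'$ is at one end of its range, $R$ is at the same end of its own. This gives (a).

Let $z_i\in[0,h]$ be any real numbers. Since $R_{i+1}$ lies between $R_i+x_i$ and $z_{i+1}$,
\begin{align*}
A_i^h+|R_{i+1}-z_{i+1}|&=|R_i+x_i-z_{i+1}|\\
&\le|R_i-z_i|+|x_i-(z_{i+1}-z_i)|.
\end{align*}
Summing over $I$ gives
\[
\sum_I A_i^h\le h+\sum_I|x_i-(z_{i+1}-z_i)|.
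\]
For (b) take $z=(h/h')R'$, so that the $i$th summand is at most $1-h/h'+A_i^{h'}$. For (c) take $z=S$. For (d) let $z=h/2$ at the endpoints of each $U$, and let $z$ have increments $x_i$ inside $U$ except at the last step.
\end{proof}

\subsection{Prepared strings and regular blocks}
\begin{lemma}\label{lem:repeat}
Let $\tilde x,\tilde y$ be obtained from $x,y$ by repeating every symbol $r$ times. Then $\LCS(\tilde x,\tilde y)\le r\LCS(x,y)$. If $x$ is $(L,b)$-balanced, then $\tilde x$ is $(rL,b)$-balanced.
\end{lemma}
\begin{proof}
Keep the matched pairs numbered $1,r+1,2r+1,\dots$ in a common subsequence of $\tilde x$ and $\tilde y$. They come from distinct symbols of $x$ and distinct symbols of $y$. For the second claim, a window sum of $\tilde x$ is $r$ times a convex combination of two window sums of $x$.
\end{proof}

We \textit{prepare} a string of length $n$ by repeating each symbol $\eta^{-2}$ times and then truncating it to a length $N$ that is a multiple of $K^{D+2}$. Here $D$ is a maximal depth, specified in each proof. It will always be possible to take $N\ge(1-\eta)\eta^{-2}n$. By Lemma~\ref{lem:repeat}, a common subsequence of length $\gamma N$ for two prepared strings gives one of length at least $(\gamma-\eta)n$ for the original strings.

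We use the heights
\[
h_0=1/\eta,\qquad h_{k+1}=h_k+\lfloor\eta h_k\rfloor,
\]
which satisfy $1+\eta/2\le h_{k+1}/h_k\le1+\eta$. Consider an interval of length $P\ge\eta^{-2}$ in a prepared string, and let $a_k$ be its forward or backward stall fraction at height $h_k$. By Lemma~\ref{lem:stall}(a), $a_k$ is nonincreasing in $k$. Moreover,
\begin{equation}\label{eq:profile}
a_0\ge1-3\eta,\qquad a_k-a_{k+1}\le2\eta\ \text{ if } h_k\le\eta P.
\end{equation}
The first inequality holds because a walk of height $h_0$ moves at most $1/\eta$ times in a group of $\eta^{-2}$ equal symbols. The second is Lemma~\ref{lem:stall}(b).

The \textit{blocks of depth $\nu$} are the $K^\nu$ equal intervals into which $[0,N)$ divides. Suppose each position carries a label. Call a block \textit{good} if the label distribution on each of its $K$ sub-blocks is within total variation distance $\eta^3/4$ of the distribution on the whole block. Otherwise call it \textit{bad}.

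\begin{lemma}\label{lem:reg}
Suppose there are at most $\Gamma\ge2$ labels. Among any $\lceil32\eta^{-13}\ln\Gamma\rceil$ consecutive depths, there is one at which at most a fraction $\eta^2$ of the blocks are bad.
\end{lemma}
\begin{proof}
The entropy of the label distribution of a block, minus the average entropy of its sub-blocks, is the average divergence of the sub-blocks from the block. It is nonnegative. By Pinsker's inequality it is at least $2(\eta^3/4)^2/K=\eta^{11}/32$ nats for a bad block. So the average entropy drops by more than $\eta^{13}/32$ at each depth where the conclusion fails. The total drop is at most $\ln\Gamma$.
\end{proof}

\begin{definition}
A $0/1$ sequence $u$ is \textit{$s$-steady with value $a$} on an interval $I$ if
\[
\Big|\sum_{i\in I'}u_i-a|I'|\Big|\le\eta^3s
\]
for every interval $I'\subseteq I$ of length at most $s$.
\end{definition}

Let $u_i$ be a function of the label of $i$, and consider a good block of length $P$. Put $s=\eta^2P$, and let $a\in[0,1]$ be within $\eta^3/4$ of the mean of $u$ on the block. Then $u$ is $s$-steady with value $a$ on the block. Indeed, the sub-blocks contained in $I'$ contribute an error of at most $\eta^3s/2$, and the two ends of $I'$ contribute at most $2P/K=\eta^3s/2$.

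\subsection{Matching two intervals}
The next lemma produces all of our local common subsequences. The two intervals have unequal lengths in general. Its proof is in the Appendix.

\begin{lemma}\label{lem:segment}
There is an absolute constant $C_1$ with the following property. Let $s$ be a multiple of $\eta^{-3}$, let $h\le\eta^3s$ and $b\in[0,1]$, and let $a,a'\in[0,1]$ satisfy
\begin{equation}\label{eq:opp}
(a-t)(a'-t)\le2\eta .
\end{equation}
Let $I$ and $J$ be intervals of lengths
\[
\ell=\Big\lfloor\frac{s(1+a')}{2+a+a'}\Big\rfloor,\qquad \ell'=s-\ell .
\]
Assume that, at height $h$, the forward stalls of $x$ are $s$-steady with value $a$ on $I$, and the backward stalls of $y$ are $s$-steady with value $a'$ on $J$. Assume also that $pp'\ge-b^2-3\eta$ whenever $p$ and $p'$ are the mean symbols of $x$ and $y$ on subintervals of $I$ and $J$ of length $\eta^2s$. Then
\[
\LCS(x_I,y_J)\ge\mu s,\qquad\text{where }\ \mu=\lambda-b^2/2-C_1\eta .
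\]
\end{lemma}

Condition~\eqref{eq:opp} says roughly that the two stall fractions lie on opposite sides of $t$. The following observation describes when a suitable height exists.

\begin{lemma}\label{lem:select}
Let $(a_k)$ and $(a_k')$ be finite sequences in $[0,1]$ of the same length, both starting at or above $t$ and ending at or below $t$. Then either some pair $(a_k,a_k')$ satisfies~\eqref{eq:opp}, or there is a $k$ with
\[
a_k,a_k'>t+2\eta,\qquad a_{k+1},a_{k+1}'<t-2\eta .
\]
\end{lemma}
\begin{proof}
If~\eqref{eq:opp} always fails, then $a_k-t$ and $a_k'-t$ always have a common sign, and both exceed $2\eta$ in absolute value. This sign is positive at the start and negative at the end.
\end{proof}

\section{Upper bounds for arbitrary codes}\label{sec:free}
We first show what is obtained by recording every block separately.

\begin{theorem}\label{thm:quasi}
For every $\delta>\sqrt2-1$ there is a $C$ such that, for large $n$, a binary code of length $n$ correcting $\lfloor\delta n\rfloor$ deletions has at most $\exp((\log n)^C)$ codewords.
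\end{theorem}
\begin{proof}
Fix $\eta$ small in terms of $\delta-t$, and use all heights $h_k\le\eta^{-2}n$. Label a position of a prepared string by its symbol and by the numbers of heights at which the forward and the backward walk stall there. By Lemma~\ref{lem:stall}(a), the label determines all the stall indicators. There are polylogarithmically many labels, so Lemma~\ref{lem:reg} gives a depth $\nu\le D=O(\eta^{-13}\log\log n)$ with at most a fraction $\eta^2$ of bad blocks.

Record $\nu$, the set of good blocks, the symbol sum of every sub-block, and the forward stall fraction of every block at every height. This takes $(\log n)^C$ bits for some $C=C(\eta)$.

Let $x,y$ have the same record, and consider a good block of length $P$. Put $s=\eta^2P$, and let $h$ be the largest listed height that is at most $\eta^3s$. The sub-blocks have length $\eta^3s/4\le h/2$.

Suppose the forward stall fraction at height $h$ is at least $t$. By Lemma~\ref{lem:stall}(d), the absolute values of the sub-block sums total at least $tP-h$. Matching the majority symbol in each sub-block gives at least $(P+tP-h)/2\ge2\lambda P$ matches.

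Otherwise, by~\eqref{eq:profile}, some listed height at most $h$ has forward stall fraction $a$ with $|a-t|\le2\eta$. By Lemma~\ref{lem:stall}(c), the backward fraction of $y$ at that height is within $\eta^5$ of $a$. On any interval of length $\eta^2s$ in the block, the mean symbol of either string is within $2\eta$ of their common mean on the block. So Lemma~\ref{lem:segment} applies, with $a'=a$ and $b=0$, to each of the $2P/s$ consecutive intervals of length $s/2$. It gives $(2\lambda-O(\eta))P$ matches.

Summing over the good blocks, $\LCS(x,y)\ge(2\lambda-O(\eta))N$. By~\eqref{eq:code}, distinct codewords have distinct records.
\end{proof}

\section{Bounds on codes for constrained sources}\label{sec:constrained}
The record above is long because the number of blocks grows with $n$. We now work with a bounded number of blocks.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$, and for every $\eps\in(0,1)$ there is a constant $C=C(\eps)$, such that the following holds. Let $b\in[0,1]$, $L\ge4$ and $n\ge L(\log L)^C$. Any set of more than
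\[
C(\log L)^{C_0/\eps^3}
\]
$(L,b)$-balanced strings of length $n$ contains distinct $x,y$ with
\[
\LCS(x,y)\ge(2-\sqrt2-b^2-\eps)\,n .
\]
In particular, this bounds the size of any code of $(L,b)$-balanced strings that corrects $\lfloor\delta n\rfloor$ deletions with $\delta\ge\sqrt2-1+b^2+\eps$.
\end{theorem}

The proof occupies the next three subsections. If $b\ge0.3$, then $2-\sqrt2-b^2<\frac12$ and three strings suffice. So assume $b<0.3$. Take $\eta$ of order $\eps$, with $\eta/\eps$ below a sufficiently small absolute constant.

Prepared strings are $(L_1,b)$-balanced with $L_1=\eta^{-2}L$. We use the heights $h_0,\dots,h_H$, where $h_H$ is the first one that is at least $2L_1$. Thus $h_H\le4L_1$ and $H=O(\eta^{-1}\log L_1)$. Lemma~\ref{lem:reg} will be applied twice, and the depths used are at most
\[
D=O\big(\eta^{-13}\log(H/\eta)\big).
\]
Hence $K^D$ is at most a power of $\log L$ that depends only on $\eps$. We choose $C$ so large that the preparation is possible and every block length $P$ at depth at most $D$ satisfies $h_H\le\eta^5P$.

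This has two consequences. First, apply Lemma~\ref{lem:stall}(d) with pieces of length $L_1$. It shows that in every block both stall fractions at height $h_H$ are at most $b+\eta<t$. Second, put $s=\eta^2P$. Any interval of length $\eta^2s$ has mean symbol at most $b+\eta$ in absolute value. So the hypotheses of Lemma~\ref{lem:segment} on $h$ and on $pp'$ always hold.

\subsection{The record}
For a prepared string, let
\[
m_k=\frac1N\sum_{i}\big(A_i^{h_k}+B_i^{h_k}\big)\in[0,2].
\]
This is nonincreasing in $k$. Select indices $0=k_0<k_1<\dots<k_r=H$ as follows. Let $k_{u+1}$ be the largest $k\le H$ with $m_{k_u}-m_k\le\eta^3$, unless that $k$ is $k_u$ itself, in which case let $k_{u+1}=k_u+1$. Then $m_{k_u}-m_{k_{u+2}}>\eta^3$, so $r=O(\eta^{-3})$. For every $u<r$,
\begin{equation}\label{eq:bracket}
k_{u+1}=k_u+1\quad\text{or}\quad m_{k_u}-m_{k_{u+1}}\le\eta^3 .
\end{equation}

Label each position by the numbers of \textit{selected} heights at which the two walks stall there. There are at most $(r+2)^2$ labels. Lemma~\ref{lem:reg} therefore gives a depth $\nu$, bounded in terms of $\eta$ alone, with at most a fraction $\eta^2$ of bad blocks. We call the blocks of this depth \textit{coarse}.

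The \textit{record} of the string consists of
\begin{itemize}
\item the indices $k_0,\dots,k_r$;
\item the depth $\nu$ and the set of good coarse blocks;
\item for each coarse block $I$ and each $u$, the forward and backward stall fractions at height $h_{k_u}$, rounded down to multiples of $\eta^3/4$. These are denoted $a_I(u)$ and $a_I'(u)$.
\end{itemize}
The number of possibilities for the last two items depends only on $\eta$. The first has at most $(H+1)^{O(\eta^{-3})}$ possibilities. So there are at most $C(\log L)^{C_0/\eps^3}$ records.

From now on, $x$ and $y$ are two prepared strings with the same record. It suffices to prove that
\begin{equation}\label{eq:goal}
\LCS(x,y)\ge(2\lambda-b^2-O(\eta))N .
\end{equation}

Call an ordered pair $(I,J)$ of coarse blocks a \textit{conflict} if there is no $u$ for which $(a_I(u),a_J'(u))$ satisfies~\eqref{eq:opp}.

\begin{lemma}\label{lem:conflict}
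At most a fraction $\eta^2$ of the pairs $(I,J)$ are conflicts.
\end{lemma}
\begin{proof}
Fix $I$, and let $(I,J)$ be a conflict. The sequences $a_I$ and $a_J'$ start above $t$ and end below $t$. By Lemma~\ref{lem:select}, there is a $u$ such that both fall from above $t+2\eta$ at $u$ to below $t-2\eta$ at $u+1$. Since $a_I$ is monotone, this $u$ is determined by $I$.

By~\eqref{eq:profile}, so large a fall is impossible if $k_{u+1}=k_u+1$. Hence the second alternative of~\eqref{eq:bracket} holds. The unrounded backward stall fraction of $x$ on $J$ falls by more than $3\eta$ between the two heights. The average fall over all coarse blocks is at most $\eta^3$. So at most a fraction $\eta^2/3$ of the blocks $J$ qualify.
\end{proof}

\subsection{Moves and routes}
Now label each position by the numbers of heights, among \textit{all} of $h_0,\dots,h_H$, at which each of the four walks of $x$ and $y$ stalls. There are at most $(H+2)^4$ labels. By Lemma~\ref{lem:reg}, there is a depth $\nu'$ with $\nu\le\nu'\le D$ at which at most a fraction $\eta^2$ of the blocks are bad. We call these blocks \textit{fine}. Nothing about them is recorded, and $x$ and $y$ may behave quite differently on them. Put
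\[
s=\eta^2N/K^{\nu},\qquad s'=\eta^2N/K^{\nu'},\qquad T=2N/s .
\]

Let $Z$ be the union of all integer intervals of length $s'$ that are not contained in a good fine block. It contains every integer outside $[0,N)$. A good fine block has at most $2s'$ positions in $Z$, so
\begin{equation}\label{eq:Z}
|Z\cap[0,N)|\le3\eta^2N .
\end{equation}

We describe alignments by points $(i,j)\in\mathbb Z^2$, where $i$ is a position in $x$ and $j$ is a position in $y$. For $0\le k\le T$ and even $d$, let $\langle k,d\rangle$ be the point with $i+j=ks$ and $i-j=d$. We call $k$ its \textit{stage}. Thus $\langle0,0\rangle=(0,0)$ and $\langle T,0\rangle=(N,N)$.

\begin{definition}
Let $\ell,\ell'\ge0$ with $\ell+\ell'=s$, and put $I=[i,i+\ell)$ and $J=[j,j+\ell')$. The passage from $(i,j)$ to $(i+\ell,j+\ell')$ is a \textit{move} if
\begin{equation}\label{eq:move}
\LCS(x_I,y_J)+|I\cap Z|+|J\cap Z|\ge\mu s ,
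\end{equation}
where positions outside $[0,N)$ are ignored in the first term. A \textit{jump} is a passage from $\langle k,d\rangle$ to any $\langle k,d'\rangle$, and its weight is $|d-d'|$. A \textit{route} is a sequence of moves and jumps starting at $\langle0,0\rangle$. Its weight is the total weight of its jumps.
\end{definition}

A move advances the stage by one and changes $d$ by at most $s$.

\begin{lemma}\label{lem:route}
If a route of weight $W$ ends at $\langle T,0\rangle$, then
\[
\LCS(x,y)\ge2\mu N-6\eta^2N-W .
\]
\end{lemma}
\begin{proof}
Break the motion of each coordinate into unit steps. Each coordinate goes from $0$ to $N$, and the two together make $W/2$ backward steps. Call a forward step \textit{fresh} if it is the first passage of that coordinate over a position in $[0,N)$. Each coordinate makes exactly $N$ fresh steps, in increasing order of position. So exactly $W/2$ forward steps are not fresh.

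Add~\eqref{eq:move} over the $T$ moves. By~\eqref{eq:Z}, the terms involving $Z$ total at most $6\eta^2N+W/2$. At most $W/2$ of the matched pairs use a step that is not fresh. The remaining pairs form a common subsequence of $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:exist}
Some move starts at every point of stage less than $T$, and some move ends at every point of positive stage.
\end{lemma}
\begin{proof}
It is enough to prove this for arbitrary points, with $s'$ in place of $s$ in the definition of a move. Indeed, $s'$ divides $s$, and the left side of~\eqref{eq:move} is superadditive under concatenation.

Consider a point $(i,j)$. If $[i,i+s')$ is not contained in a good fine block, then it lies in $Z$, and we advance the first coordinate by $s'$. The case of $[j,j+s')$ is the same.

Otherwise both intervals lie in good fine blocks. Apply Lemma~\ref{lem:select} to the forward stall fractions of $x$ on the first block and the backward stall fractions of $y$ on the second, at the heights $h_0,\dots,h_H$. Its second alternative is excluded by~\eqref{eq:profile}. So some height satisfies~\eqref{eq:opp}, and Lemma~\ref{lem:segment} gives the required passage.

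For a passage ending at $(i,j)$, argue in the same way with $[i-s',i)$ and $[j-s',j)$.
\end{proof}

Lemma~\ref{lem:exist} gives no control over the direction of a move. A route made only of such moves may end far from $\langle T,0\rangle$. The record supplies the following symmetry.

\begin{definition}
A point $\langle k,d\rangle$ with $k<T$ is \textit{symmetric} if there is a $v$ such that, for every even $d'$ with $|d'-d|\le2s$, both
\[
\langle k,d'\rangle\to\langle k+1,d'+v\rangle
\]
and
\[
\langle k,-d'\rangle\to\langle k+1,-d'-v\rangle
\]
are moves.
\end{definition}

\begin{lemma}\label{lem:sym}
The points of stage less than $T$ that are not symmetric are covered by $O(\eta^2N^2/s^2)$ squares of the grid of side $s$.
\end{lemma}
\begin{proof}
Let $\langle k,d\rangle=(i,j)$, and consider the windows $[i-s,i+2s)$ and $[j-s,j+2s)$. A passage from $\langle k,d'\rangle$ with $|d'-d|\le2s$ uses positions of $x$ in the first window and positions of $y$ in the second. The reflected passage uses the same positions with $x$ and $y$ exchanged.

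If one of the windows is disjoint from $[0,N)$, advance by $s$ within that window. All positions used lie in $Z$, so both passages are moves and the point is symmetric.

Suppose next that the windows lie in good coarse blocks $I$ and $J$, and that $(I,J)$ is not a conflict. Choose $u$ such that $a=a_I(u)$ and $a'=a_J'(u)$ satisfy~\eqref{eq:opp}. The two strings have the same record. Hence, at height $h_{k_u}$, the forward stalls of \textit{both} strings are $s$-steady with value $a$ on $I$, and the backward stalls of \textit{both} are $s$-steady with value $a'$ on $J$. Apply Lemma~\ref{lem:segment} once to $(x,y)$ and once to $(y,x)$. The lengths $\ell,\ell'$ are the same in the two applications, so the point is symmetric with $v=\ell-\ell'$.

Every other point lies in $[-2s,N+s]^2$ and is of one of three kinds. It has a coordinate within $2s$ of an endpoint of a coarse block, or it has a coordinate in a bad coarse block, or it lies in $I\times J$ for a conflict $(I,J)$. Coarse blocks have length $\eta^{-2}s$, and at most a fraction $\eta^2$ of them are bad. Together with Lemma~\ref{lem:conflict}, this shows that each kind occupies $O(\eta^2N^2/s^2)$ squares.
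\end{proof}

\subsection{The counting argument}
\begin{lemma}\label{lem:count}
Some route of weight $O(\eta N)$ ends at $\langle T,0\rangle$.
\end{lemma}
\begin{proof}
Let $W$ be the least weight of a route ending at $\langle T,0\rangle$. It is finite by Lemma~\ref{lem:exist}. For even $e\ge0$, let $f_k(e)$ be the least $d$ such that a route of weight at most $e$ ends at $\langle k,d\rangle$. Then $f_0(e)=-e$. By appending a move or a jump to a route, we get
\begin{align}
f_{k+1}(e)&\le f_k(e)+s,\label{eq:f1}\\
f_k(e+\Delta)&\le f_k(e)-\Delta\quad\text{for even }\Delta\ge0.\label{eq:f2}
\end{align}

We first show that routes of small weight all end on one side. By Lemma~\ref{lem:exist}, there is a sequence of moves through points $\langle k,\gamma_k\rangle$, $0\le k\le T$, with $\gamma_T=0$. Exchanging $x$ and $y$ replaces $d$ by $-d$ and leaves the set of symmetric points unchanged. So we may assume $\gamma_0\le0$.

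Suppose a route of weight $e$ ends at $\langle T,d\rangle$ with $d\le0$. Consider its first point $\langle k,d_1\rangle$ with $d_1\le\gamma_k$.
\begin{itemize}
\item If this is the starting point, then it lies on $\gamma$.
\item If it is reached by a jump, then a jump of no greater weight lands on $\gamma$.
\item If it is reached by a move, then just before that move the route was within $2s$ of $\gamma$.
\end{itemize}
In every case we can join $\gamma$ and follow it to $\langle T,0\rangle$, with total weight at most $e+2s$. Therefore
\begin{equation}\label{eq:side}
f_T(e)>0\quad\text{whenever }e<W-2s .
\end{equation}

Let $E$ be the set of nonnegative multiples of $4s$ below $W-2s$, and take any $(e,e')\in E^2$. The sum $f_k(e)+f_k(e')$ is at most $0$ for $k=0$. By~\eqref{eq:side}, it is positive for $k=T$. Let $k$ be the last stage at which it is at most $0$. By~\eqref{eq:f1},
\begin{equation}\label{eq:near}
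-2s<f_k(e)+f_k(e')\le0 .
\end{equation}

We claim that $\langle k,f_k(e)\rangle$ is not symmetric. Suppose it is, with displacement $v$. By~\eqref{eq:near}, both $d'=f_k(e)$ and $d'=-f_k(e')$ are allowed in the definition. Using the first kind of move for the former and the second kind for the latter, we get
\[
f_{k+1}(e)\le f_k(e)+v,\qquad f_{k+1}(e')\le f_k(e')-v .
\]
The sum is then at most $0$ at stage $k+1$, contrary to the choice of $k$.

Thus every pair $(e,e')\in E^2$ yields a point that is not symmetric. Consider two different pairs that yield the same stage $k$. They cannot have the same $e$. If they did, then by~\eqref{eq:near} their values of $f_k(e')$ would differ by less than $2s$, and~\eqref{eq:f2} would force the same $e'$. So their values of $e$ differ, and by~\eqref{eq:f2} the two points differ by at least $4s$ in $d$.

It follows that a square of side $s$ receives the points of only $O(1)$ pairs. By Lemma~\ref{lem:sym},
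\[
|E|^2=O(\eta^2N^2/s^2).
\]
Since $W\le4s|E|+2s$ and $s\le\eta^2N$, we conclude that $W=O(\eta N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set with more strings than there are records contains two strings with the same record. For these, Lemmas~\ref{lem:route} and~\ref{lem:count} give~\eqref{eq:goal}. Undoing the preparation costs a further $\eta n$. The total loss $O(\eta)n$ is at most $\eps n$ by the choice of $\eta$. The last assertion of the theorem follows from~\eqref{eq:code}.
\end{proof}

The theorem also restricts codes that satisfy no constraint.

\begin{corollary}\label{cor:except}
For every $\delta>\sqrt2-1$ there is a $C$ with the following property. For large $n$ there is a set $X_n$, containing at most a fraction $\exp(-n/(\log n)^C)$ of the strings of length $n$, such that every code correcting $\lfloor\delta n\rfloor$ deletions has at most $(\log n)^C$ codewords outside $X_n$.
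\end{corollary}
\begin{proof}
Put $b^2=\eps=(\delta-t)/2$ and $L=\lfloor n/(\log n)^{C(\eps)}\rfloor$. Let $X_n$ consist of the strings that are not $(L,b)$-balanced. By Hoeffding's inequality, they form a fraction at most $2n\exp(-b^2L/2)$ of all strings. Apply Theorem~\ref{thm:main} to the remaining codewords.
\end{proof}

\subsection{Charge-constrained sources}
A string satisfies the \textit{charge constraint} $\Sigma$ if all its prefix sums lie in $[-\Sigma,\Sigma]$. Let $M_\Sigma(n,\delta)$ be the largest size of a code of such strings that has length $n$ and corrects $\lfloor\delta n\rfloor$ deletions.

\begin{corollary}\label{cor:charge}
For every $\delta\in(\sqrt2-1,\frac12)$ there are $c,C>0$ such that
\[
c\log\Sigma\le M_\Sigma(n,\delta)\le(\log\Sigma)^C
\]
for all $\Sigma\ge4$ and $n\ge\Sigma(\log\Sigma)^C$.
\end{corollary}
\begin{proof}
Every window sum is at most $2\Sigma$ in absolute value. So the strings are $(\lceil2\Sigma/b\rceil,b)$-balanced for any $b>0$. The upper bound is Theorem~\ref{thm:main} with $b^2=\eps=(\delta-t)/2$.

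For the lower bound, put $\gamma=\frac12-\delta$ and $\rho=\lceil2/\gamma\rceil$. We may take $C$ so large that $\Sigma\le\gamma n$. For each power $g\le\Sigma$ of $\rho$, let $w_g$ be the string of length $n$ whose runs have length $g$, except possibly the last. There are more than $\log\Sigma/\log\rho$ such strings, and they satisfy the constraint.

Let $g<g'$, and split a common subsequence of $w_g$ and $w_{g'}$ according to the runs of $w_{g'}$. There are at most $n/g'+1$ pieces. A piece with $\ell$ symbols is constant, so it spans at least $2\ell-g$ positions of $w_g$. Hence
\[
2\LCS(w_g,w_{g'})\le n+g(n/g'+1)\le n+\tfrac32\gamma n ,
\]
which implies~\eqref{eq:code}.
\end{proof}

\section{Discussion}\label{sec:disc}
Two gaps remain for binary codes. The first is the exponent. Our upper bound has exponent $O(\eps^{-3})$ at distance $\eps$ above the threshold, while the lower bound has exponent $1$. The exponent is the number of heights in the record. The counting argument needs the conflicts to have area $O(\eps^2N^2)$, and this is what fixes that number. We do not know whether $O(\log\Sigma)$ is the true order for all $\delta\in(\sqrt2-1,\frac12)$.

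The second is the balance assumption. Without it, Lemma~\ref{lem:exist} can fail at a point where one string has an excess of $+1$ and the other has an excess of $-1$. We have no means of keeping a route away from such points, short of recording the excess on every fine block as in Theorem~\ref{thm:quasi}. By Corollary~\ref{cor:except}, a code beyond the threshold that is larger than every power of $\log n$ would have to consist almost entirely of strings with a constant relative imbalance on some window of length $n/\mathrm{polylog}\,n$. Whether such codes exist is left open.

Our results do not address larger alphabets, where the construction of~\cite{BGH} corrects any fraction below $1-2/(q+\sqrt q)$. Lemma~\ref{lem:count} uses only Lemmas~\ref{lem:exist} and~\ref{lem:sym}, and makes no reference to the alphabet. It would therefore apply to any $q$-ary local matching argument for which those two lemmas can be proved.

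\appendix[Proof of Lemma~\ref{lem:segment}]
Shift the indices so that $I=[0,\ell)$ and $J=[0,\ell')$. Let $R$ be the forward walk of $x$, with stalls $A_i$, and let $S$ be the backward walk of $y$, with stalls $B_j$. Following~\cite{Hamai}, put
\[
F(i,j)=\sum_{u<i}(1+A_u)-\sum_{u<j}(1+B_u)+|R_i-S_j| .
\]
Increasing $i$ by one changes $F$ by $0$ or $2$. Increasing $j$ by one changes it by $0$ or $-2$. In particular, $F$ has constant parity.

Suppose $x_i=y_j=+1$. Then $R_{i+1}=R_i+1$ unless $R_i=h$, and $S_{j+1}=S_j+1$ unless both equal $0$. In each of the four cases,
\[
|R_{i+1}-S_{j+1}|-|R_i-S_j|=B_j-A_i .
\]
Suppose instead that $x_i=+1$ and $y_j=-1$. Then the steps $R_i\to R_{i+1}$ and $S_{j+1}\to S_j$ both go up unless they stall at $h$. The distance between the two walks falls by one if exactly one of them stalls, and is otherwise unchanged. The remaining cases follow by reflecting the states in $h/2$. We obtain
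\begin{align}
x_i=y_j&\ \Rightarrow\ F(i+1,j+1)=F(i,j),\label{eq:match}\\
x_i\ne y_j&\ \Rightarrow\ F(i+1,j)-F(i,j+1)=2+2A_iB_j .\label{eq:mis}
\end{align}

Consider a cell $(i,j)$ with $x_i=y_j$. Give it a mark of the first type if $F(i+1,j)>F(i,j)$, and a mark of the second type if $F(i,j+1)<F(i,j)$. The \textit{level} of either mark is $F(i,j)$.

Marks of one type and one level $\varphi$ form a common subsequence. For the first type, monotonicity allows at most one such mark for each $j$. If $(i,j)$ and $(i',j')$ are two of them with $j'>j$, then~\eqref{eq:match} gives
\[
F(i+1,j')\le F(i+1,j+1)=\varphi<F(i'+1,j'),
\]
so $i'>i$. For the second type there is at most one such mark for each $i$. If $i'>i$, then
\[
F(i',j+1)\ge F(i+1,j+1)=\varphi>F(i',j'+1),
\]
so $j'>j$.

We next count marks. By~\eqref{eq:match} and~\eqref{eq:mis}, twice the number of marks in the cell $(i,j)$ is
\begin{equation}\label{eq:marks}
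F(i+1,j)-F(i,j+1)-(1-x_iy_j)(1+A_iB_j).
\end{equation}
Average this over a square of side $m=\eta^2s$ contained in $I\times J$, and let $p,p'$ be the mean symbols on its sides. By steadiness, the means of $A_i$ and $B_j$ are within $\eta$ of $a$ and $a'$. The terms $|R_i-S_j|$ telescope and contribute $O(h/m)=O(\eta)$. Since $R_{i+1}-R_i=x_i(1-A_i)$, the mean of $x_iA_i$ is $p+O(\eta)$. Likewise, the mean of $y_jB_j$ is $p'+O(\eta)$. So the mean of~\eqref{eq:marks} is
\[
(2+a+a')-(1+aa'-2pp')+O(\eta).
\]
The square therefore contains at least $(\omega-b^2-O(\eta))m^2$ marks, where
\[
\omega=\frac{1+a+a'-aa'}{2}.
\]

Now consider the strip
\[
\{(u,v)\in[0,\ell]\times[0,\ell']:\ |(1+a)u-(1+a')v|\le\eta s\}.
\]
Both $(1+a)\ell$ and $(1+a')\ell'$ equal $s(1+a)(1+a')/(2+a+a')+O(1)$. Hence the strip has area
\[
\frac{2\eta s^2}{2+a+a'}+O(\eta^2s^2).
\]
It is convex with perimeter $O(s)$. So the squares of the grid of side $m$ that lie inside it cover all but $O(\eta^2s^2)$ of this area.

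By steadiness and $h\le\eta^3s$, we have $F(i,j)=(1+a)i-(1+a')j+O(\eta^3s)$. Since $F$ has constant parity, it takes at most $\eta s(1+O(\eta))$ values in the strip. There are two types of marks, so some type and level contain at least
\[
\frac{\omega-b^2-O(\eta)}{2+a+a'}\,s
\]
marks. Finally, $t^2+2t=1$ and $\lambda=(1-t)/2$ give the identity
\[
\omega=\lambda(2+a+a')-\tfrac12(a-t)(a'-t).
\]
By~\eqref{eq:opp}, we conclude that $\LCS(x_I,y_J)\ge(\lambda-b^2/2-O(\eta))s$. \hfill$\square$

\end{document}
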